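\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\L}{\mathbb L}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathcal R}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The exponential bound for commutative semifields]
{A short proof of the exponential bound for commutative semifields of odd order}
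\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\"olo\u{g}lu and K\"olsch
[Trans. Amer. Math. Soc. \textbf{376} (2023)] that, for an odd prime $p$ and
$t$ not a power of $2$, the commutative semifields of order $p^{4t}$ fall into
exponentially many isotopy classes. We write their semifields in terms of
$2\times2$ matrices. The semifield property then comes from one determinant,
and non-isotopy from the ranks of the multiplication maps over an algebraic
closure. No information on autotopism groups is needed. We also obtain the
exact number of isotopy classes in their family.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $N_{p^n}$ be the number of isotopy classes of
commutative semifields of order $p^n$, and let $\sigma(n)$ be the largest odd
divisor of $n$. In this paper we give an elementary and self-contained proof
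that
\begin{equation}\label{eq:main}
  N_{p^n}\ \ge\ \frac{(\sigma(n)-1)(p^{n/4}-1)}{2n}
  \qquad\text{whenever } 4\mid n .
\end{equation}
This is the main theorem of G\"olo\u{g}lu and K\"olsch
\cite[Corollary 6.4]{GK}. Before their work, the record in odd characteristic
was the quadratic bound of Zhou and Pott \cite{ZP}. In characteristic $2$,
large families had been found by Kantor \cite{Kantor}, building on his work
with Williams \cite{KW}.

The proof in \cite{GK}, which is the only one we know of, has two parts. First,
a family $\mathcal S$ of mappings is shown to be planar by elimination and a
case analysis. Second, isotopisms within $\mathcal S$ are reduced to semilinear
ones by means of Zsigmondy primes, Sylow subgroups of the autotopism group and
a centralizer computation, and the semilinear ones are found from a system of
sixteen equations. K\"olsch, Levinshteyn and Tenn \cite{KLT} later showed, by a
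detailed study of linearized polynomials, that all autotopisms of these
semifields are semilinear.

The semifields we use are those of \cite{GK}, in a normal form with one
coefficient instead of two, but both parts of the proof are replaced. Planarity
follows from the determinant of a product of two $2\times2$ matrices. For
non-isotopy we extend scalars, after which the underlying space is a sum of
blocks of $2\times 2$ matrices. The elements whose multiplication map has the
least rank reveal these blocks, and even the positions of the four entries
$a,b,c,d$ in each block. Inside a block the rank drops at exactly two values of
$ad/bc$, and the quotient of these values is our invariant.

Extension of scalars is an established tool for semifields; see Menichetti
\cite{Menichetti}. The work closest to our method is that of Nagy and Zhou
\cite{NZ}, who separate another family from the twisted fields by the ranks of
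the extended multiplication maps, taken at points determined by the linear
factors of the determinant. We need no result from these papers.

Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:family} we
prove the semifield property (Theorem~\ref{thm:planar}), and in
Section~\ref{sec:rank} we compute the ranks (Lemma~\ref{lem:rank}).
Section~\ref{sec:isotopy} contains the invariant (Theorem~\ref{thm:isotopy})
and completes the proof of \eqref{eq:main} (Corollary~\ref{cor:main}).
Section~\ref{sec:comparison}, which is not needed for \eqref{eq:main},
identifies our normal form with Family $\mathcal S$ and counts its isotopy
classes exactly.

\section{Preliminaries}\label{sec:prelim}

A (finite) \textbf{pre-semifield} is a finite $\F_p$-vector space with a
bilinear multiplication $\ast$ that has no zero divisors. It is a
\textbf{semifield} if it has an identity. An \textbf{isotopism} from $\ast$ to
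$\ast'$ is a triple $(N,L,M)$ of $\F_p$-linear bijections such that
\begin{equation}\label{eq:isotopism}
  N(X\ast Y)=L(X)\ast' M(Y)\qquad\text{for all }X,Y.
\end{equation}
It is \textbf{strong} if $L=M$. A commutative pre-semifield is always isotopic
to a commutative semifield: fix $E\neq0$ and put
$(X\ast E)\circ(Y\ast E)=X\ast Y$, so that $E\ast E$ is an identity
(Kaplansky's trick). It is therefore enough to count commutative
pre-semifields.

A mapping $F$ of $\F_p^n$ whose coordinates are quadratic forms is
\textbf{planar} if its \textbf{polarization} $F(X+Y)-F(X)-F(Y)$ is a
pre-semifield multiplication. Two such mappings are \textbf{equivalent} if they
differ by $\F_p$-linear bijections of the domain and the range. Their
polarizations are then strongly isotopic.

\begin{notation}\label{not}
The following is fixed throughout.
\begin{itemize}
\item $p$ is an odd prime, $n=2m=4t$ and $Q=p^t$.
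\item $\M=\F_{Q^2}$, $\L=\F_Q$, and $\bar x=x^Q$ for $x\in\M$.
\item $q=p^k$, where $0<k<m$ and $k$ has odd order in $\Z/m\Z$. There are
      $\sigma(n)-1$ such $k$.
\item $B$ is a non-square in $\M$, and $\kappa=B\bar B$ is its norm.
\end{itemize}
\end{notation}

Elements of $\L$ and $(q+1)$st powers are squares in $\M$. The norm sends a
generator of $\M^\times$ to a generator of $\L^\times$, so as $B$ varies,
$\kappa$ runs through the $(Q-1)/2$ non-squares of $\L$. In particular
$\kappa\ne1$. Finally, $8k\not\equiv0\pmod m$, so that
\begin{equation}\label{eq:4k}
  k,\ 2k,\ 4k\not\equiv0\pmod t .
\end{equation}

\section{The commutative pre-semifields $\P_{k,B}$}\label{sec:family}

Let $\P_{k,B}=(\M\times\M,+,\ast)$, where $\ast$ is the polarization of
\[
  F_{k,B}(x,y)=\bigl(x^{q+1}+B\bar y^{q+1},\ x^qy+B\bar x\bar y^q\bigr).
\]
Explicitly,
\begin{equation}\label{eq:product}
  (x,y)\ast(u,v)=(\alpha+B\bar\delta,\ \beta+B\bar\gamma),
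  \qquad\text{where}\quad
  \mat\alpha\beta\gamma\delta=\mat{x^q}{u^q}{y^q}{v^q}\mat uvxy .
\end{equation}
Up to a change of variables (Proposition~\ref{prop:S}), the next statement is
\cite[Theorem 4.4]{GK}.

\begin{theorem}\label{thm:planar}
$\P_{k,B}$ is a commutative pre-semifield of order $p^n$.
\end{theorem}

\begin{proof}
Suppose that $(x,y)\ast(u,v)=0$ and $(x,y)\neq0$. Then $\alpha=-B\bar\delta$
and $\beta=-B\bar\gamma$, and taking determinants in \eqref{eq:product} gives
\[
  (xv-yu)^{q+1}=B(\delta\bar\delta-\gamma\bar\gamma).
\]
The left side is a square and the right side is $B$ times a square, so both
vanish. Hence $(u,v)=\lambda(x,y)$ for some $\lambda\in\M$. With
$\mu=\lambda+\lambda^q$ we have $\alpha=\mu x^{q+1}$ and $\delta=\mu y^{q+1}$.
Multiplying $\alpha=-B\bar\delta$ by $\mu$ yields
\[
  \mu^2x^{q+1}=B(-\mu\bar\mu)\,\bar y^{q+1}.
\]
Both sides vanish for the same reason as before, so $\mu=0$, that is,
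$\lambda^q=-\lambda$. The automorphism $z\mapsto z^q$ of $\M$ has odd order, so
iterating it gives $\lambda=-\lambda$. Thus $(u,v)=0$.
\end{proof}

\section{Ranks of multiplication maps}\label{sec:rank}

In a pre-semifield, multiplication by a non-zero element always has full rank.
This is no longer so over a larger field, where the rank becomes a useful
invariant.

\subsection{Extension of scalars}

Let $\K$ be an algebraic closure of $\M$, and let $\R$ be the ring of
$2\times2$ matrices over $\K$. For $i\in\Z$ and $A\in\R$, let $A^{(i)}$ be
obtained by raising the entries of $A$ to the power $p^i$. Define linear
bijections $T_i$ of $\R$, and matrices $[x,y]$ for $x,y\in\M$, by
\[
  T_i\mat abcd=\mat{a}{B^{p^i}c}{\bar B^{p^i}b}{d},
  \qquad [x,y]=\mat xy{\bar y}{\bar x}.
\]
Then $T_0([x,y]^{(k)})=[x^q,B\bar y^q]$, and so
\begin{equation}\label{eq:matrixF}
  T_0\bigl([x,y]^{(k)}\bigr)\,[x,y]=[F_{k,B}(x,y)].
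\end{equation}

Put $J=\smat0110$, and let $V$ be the $\K$-space of all sequences
$X=(X_i)_{i\in\Z}$ in $\R$ with $X_{i+t}=JX_iJ$. It has dimension $n$, and we
take the entries of $X_0,\dots,X_{t-1}$ as coordinates. It is the direct sum of
the \textbf{blocks} $V_i\cong\R$, $i\in\Z/t\Z$, where $V_i$ consists of the
sequences that vanish outside $i+t\Z$.

We embed $\M\times\M$ in $V$ by $(x,y)\mapsto([x,y]^{(i)})_{i\in\Z}$. The
coordinates of this sequence are $x^{p^i}$ and $y^{p^i}$ for $0\le i<m$. These
functions are linearly independent over $\K$, so the image spans $V$, and an
$\F_p$-basis of $\M\times\M$ is a $\K$-basis of $V$. Thus $\F_p$-linear and
$\F_p$-bilinear maps on $\M\times\M$ extend uniquely to $\K$-linear and
$\K$-bilinear maps on $V$, for which we keep the same names. The extended
multiplication is
\begin{equation}\label{eq:extended}
  (X\ast Y)_i=T_i(X_{i+k})\,Y_i+T_i(Y_{i+k})\,X_i .
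\end{equation}
Indeed, both sides are $\K$-bilinear, and they agree on $\M\times\M$, as one
sees by polarizing \eqref{eq:matrixF} and raising all entries to the power
$p^i$.

\subsection{Elements of small rank}

For $X\in V$, let $\rho(X)$ be the rank of the linear map $Y\mapsto X\ast Y$
on $V$.

\begin{lemma}\label{lem:rank}
If $X\in V_i$, then $\rho(X)=2\rk X_i+2\rk T_{i-k}(X_i)$. If $X$ lies in no
block, then $\rho(X)\ge5$.
\end{lemma}

\begin{proof}
For $A\in\R$, the spaces $A\R$ and $\R A$ have dimension $2\rk A$. If
$A,A'\neq0$, then $\dim(A\R+\R A')\ge3$, since otherwise $A\R=\R A'$ would be a
two-dimensional ideal of the simple ring $\R$. Let
$S=\{i\in\Z/t\Z: X_i\ne0\}$. By \eqref{eq:4k}, the blocks
$V_{i-k},V_i,V_{i+k}$ are distinct for every $i$.

Suppose first that $i,i+k\in S$ for some $i$. As $Y$ runs through $V$, the
component $(X\ast Y)_i$ fills $T_i(X_{i+k})\R+\R X_i$, which has dimension at
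least $3$. For $Y\in V_{i-k}$ this component is zero, while
$(X\ast Y)_{i-k}=T_{i-k}(X_i)Y_{i-k}$ fills a space of dimension at least $2$.
Hence $\rho(X)\ge5$.

Otherwise, for every $i$ one of $X_i,X_{i+k}$ is zero. By \eqref{eq:extended},
the equation $X\ast Y=0$ then amounts to
\[
  T_i(Y_{i+k})\,X_i=0\quad\text{and}\quad T_{i-k}(X_i)\,Y_{i-k}=0
  \qquad(i\in S).
\]
Each of these conditions concerns a single block of $Y$, in which it has
codimension $2\rk X_i$ or $2\rk T_{i-k}(X_i)$, respectively. For $|S|\le1$ this
gives the stated formula. If $S$ contains two elements $i\ne j$, then
$\{i\pm k\}\neq\{j\pm k\}$ because $4k\not\equiv0\pmod t$. So at least three
blocks are constrained, and $\rho(X)\ge6$.
\end{proof}

Let $X\in V_i$ and $X_i=\smat abcd$. The matrices $X_i$ and $T_{i-k}(X_i)$ have
determinants $ad-bc$ and $ad-\kappa_ibc$, where
$\kappa_i=\kappa^{p^{i-k}}\neq1$. Therefore
\begin{align}
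  \rho(X)\le4&\iff ad=bc=0,\label{eq:four}\\
  \rho(X)<8&\iff ad=bc\ \text{ or }\ ad=\kappa_i\,bc.\label{eq:eight}
\end{align}

\section{Isotopisms between the pre-semifields $\P_{k,B}$}\label{sec:isotopy}

We now read off $k$ and $\kappa$ from the extended multiplication. Primed
symbols refer to a second choice $(k',B')$ of the parameters in
Notation~\ref{not}.

\begin{theorem}\label{thm:isotopy}
If $\P_{k,B}$ and $\P_{k',B'}$ are isotopic, then
\begin{equation}\label{eq:criterion}
  \kappa'=\kappa^{\pm p^i}\ \text{ for some } 0\le i<t,
  \qquad\text{and}\qquad k'\in\{k,m-k\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $(N,L,M)$ be an isotopism. By bilinearity, \eqref{eq:isotopism} holds on
all of $V$. Hence $\rho'(L(X))=\rho(X)$ for all $X\in V$, and by commutativity
also $\rho'(M(X))=\rho(X)$.

\smallskip\noindent\textbf{The shape of $L$ and $M$.}
By Lemma~\ref{lem:rank} and \eqref{eq:four}, the sets $\{\rho\le4\}$ and
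$\{\rho'\le4\}$ are the same union of $4t$ coordinate planes, namely the two
rows and the two columns of each block. A vector space over the infinite field
$\K$ is not a finite union of proper subspaces, so $L$ permutes these planes.
It therefore permutes the lines in which they meet, which are the coordinate
axes. The graph with the axes as vertices and the planes as edges consists of
$t$ disjoint quadrangles, one for each block, and $L$ induces an automorphism
of it. Thus $L$ maps $V_0$ onto some block $V_s$ by permuting and rescaling the
four entries, and it preserves or exchanges the pairs $\{a,d\}$ and $\{b,c\}$
of opposite vertices. In the same way, $M(V_0)=V_{r}$ for some $r$.

\smallskip\noindent\textbf{The parameter $\kappa$.}
Consider the elements of $V_0$ with $abcd\ne0$. By the above, $L$ changes the
quotient $z=ad/(bc)$ into $\lambda z^{\varepsilon}$, with fixed
$\lambda\in\K^\times$ and $\varepsilon=\pm1$. By \eqref{eq:eight}, the rank is
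less than $8$ exactly when this quotient lies in $\{1,\kappa_0\}$ for $\ast$,
and in $\{1,\kappa'_s\}$ for $\ast'$. Hence
$\{\lambda,\lambda\kappa_0^{\varepsilon}\}=\{1,\kappa_s'\}$. So
$\kappa'_s=\kappa_0^{\pm1}$, which is the first assertion.

\smallskip\noindent\textbf{The parameter $k$.}
The semilinear map $\Phi$ of $V$ given by $\Phi(X)_i=X_{i-1}^{(1)}$ fixes
$\M\times\M$ pointwise, so it commutes with $L$ and $M$. Since
$\Phi(V_j)=V_{j+1}$, we get $M(V_j)=V_{j+r}$ for all $j$. By
\eqref{eq:extended}, $V_i\ast V_j\ne0$ if and only if $j-i\equiv\pm k\pmod t$.
Comparing $V_0\ast V_j$ with $V_s\ast'V_{j+r}$ gives
\[
  \{k,-k\}+(r-s)=\{k',-k'\}\quad\text{in }\Z/t\Z.
\]
Taking the difference of the two elements on each side, we find
$2k\equiv\pm2k'\pmod t$, that is, $4(k\mp k')\equiv0\pmod m$. As $k\mp k'$ has
odd order in $\Z/m\Z$, it is zero there.
\end{proof}

\begin{corollary}\label{cor:main}
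For every odd prime $p$ and every $n$ divisible by $4$,
\[
  N_{p^n}\ge\frac{(\sigma(n)-1)(p^{n/4}-1)}{2n}.
\]
The same bound holds for the number of inequivalent planar mappings of
$\F_p^n$.
\end{corollary}

\begin{proof}
The commutative pre-semifields of Theorem~\ref{thm:planar} realize
$(\sigma(n)-1)(Q-1)/2$ pairs $(k,\kappa)$. By Theorem~\ref{thm:isotopy}, at
most $2\cdot2t=n$ of these pairs occur in any one isotopy class. Planar
mappings with non-isotopic polarizations are inequivalent.
\end{proof}

\section{Comparison with Family $\mathcal S$ and the exact count}
\label{sec:comparison}

The proof of \eqref{eq:main} is now complete. It remains to relate it to Family
$\mathcal S$ of \cite{GK}, which consists of the polarizations of the mappings
\[
  G_{k,C,a}(x,y)=\Bigl(x^{q+1}+Cy^{q+1},\ \bar x^qy+\frac aC\,x\bar y^q\Bigr),
\]
where $k$ is as in Notation~\ref{not}, $C$ is a non-square in $\M$, and
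$a\in\L^\times$.

\begin{proposition}\label{prop:S}
$G_{k,C,a}$ is equivalent to a mapping $F_{k,B}$ with
$\kappa=a^{q+1}/(C\bar C)^q$, and every $F_{k,B}$ arises in this way.
\end{proposition}

\begin{proof}
Choose $\lambda\in\M$ with $\lambda\bar\lambda=a/(C\bar C)$. Replace $y$ by
$\lambda\bar y$, then conjugate the second component and divide it by
$\bar\lambda$. The result is $F_{k,B}$ with $B=C\lambda^{q+1}$. A given $B$ is
obtained from $C=B$, $a=B\bar B$ and $\lambda=1$.
\end{proof}

Next we prove the converse of Theorem~\ref{thm:isotopy}. Together, the two
statements put the description of isotopy in \cite[Theorem 6.2]{GK} into closed
form.

\begin{proposition}\label{prop:converse}
If \eqref{eq:criterion} holds, then $\P_{k,B}$ and $\P_{k',B'}$ are strongly
isotopic.
\end{proposition}

\begin{proof}
The mapping $F_{k,B}$ is equivalent to each of the following.
\begin{enumerate}[(i)]
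\item $F_{k,B^p}$. Replace $x,y$ by their $p$th roots and raise both components
      to the power $p$.
\item $F_{k,1/\bar B}$. Exchange $x$ and $y$, then conjugate both components
      and divide them by $\bar B$.
\item $F_{m-k,B^{-h}}$, where $h=p^{m-k}$. Replace $(x,y)$ by
      $(x^h,(y/\bar B)^h)$ and conjugate the second component.
\item $F_{k,B\lambda^{q+1}}$, whenever $\lambda\bar\lambda=1$. Replace $y$ by
      $\bar\lambda y$ and multiply the second component by $\lambda$.
\end{enumerate}
By (i)--(iii) we may assume that $k'=k$ and $\kappa'=\kappa$. Then $B'/B$ has
norm $1$, so $B'=Bz^{Q-1}=\bar B(z/B)^{Q-1}$ for some $z\in\M^\times$. One of
$z$ and $z/B$ is a square, and (i) allows us to replace $B$ by $\bar B$. So we
may assume that $z$ is a square. The endomorphism $w\mapsto w^{q+1}$ of
$\M^\times$ has kernel $\{\pm1\}$, since iterating $w^q=w^{-1}$ an odd number
of times gives $w=w^{-1}$. Its image is therefore the group of squares. Write
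$z=w^{q+1}$ and apply (iv) with $\lambda=w^{Q-1}$.
\end{proof}

The following formula sharpens the two-sided estimate of
\cite[Corollary 6.4]{GK}. Here $\varphi$ is Euler's function.

\begin{corollary}
Let $\eta=1$ if $p^{n/4}\equiv3\pmod4$, and $\eta=0$ otherwise. The number of
isotopy classes of order $p^n$ in Family $\mathcal S$ is
\[
  \frac{\sigma(n)-1}{2}
  \Biggl(\frac{\eta}{2}+\frac1n\sum_{e\mid\sigma(n)}
  \varphi(e)\bigl(p^{n/(4e)}-1\bigr)\Biggr).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:isotopy} and Propositions~\ref{prop:S} and
\ref{prop:converse}, we must show that the second factor is the number of
orbits of $\{\pm1\}\times\Z/t\Z$ acting on the non-squares of $\L$ by
$\kappa\mapsto\kappa^{\pm p^i}$. We count fixed points. Let $i$ have order $e$
in $\Z/t\Z$.

The solutions of $\kappa^{p^i}=\kappa$ form the field $\F_{p^{t/e}}$. It
contains $(p^{t/e}-1)/2$ non-squares of $\L$ if $e$ is odd, and none if $e$ is
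even. Now let $\kappa^{p^i}=\kappa^{-1}$. If $e$ is even, then $\kappa$ has
norm $1$ over $\F_{p^{t/e}}$ and is thus a square. If $e$ is odd, then
$\kappa=\pm1$. The element $-1$ is a non-square exactly when $\eta=1$, and it
is fixed by all $t$ maps $\kappa\mapsto\kappa^{-p^i}$. The total number of
fixed points is therefore
\[
  \eta t+\sum_{e\mid\sigma(n)}\varphi(e)\,\frac{p^{t/e}-1}{2},
\]
and dividing by the group order $2t$ gives the number of orbits.
\end{proof}

\begin{thebibliography}{9}

\bibitem{GK}
F.~G\"olo\u{g}lu and L.~K\"olsch,
\emph{An exponential bound on the number of non-isotopic commutative
semifields}, Trans. Amer. Math. Soc. \textbf{376} (2023), 1683--1716;
arXiv:2109.04923.

\bibitem{Kantor}
W.~M. Kantor,
\emph{Commutative semifields and symplectic spreads},
J. Algebra \textbf{270} (2003), 96--114.

\bibitem{KW}
W.~M. Kantor and M.~E. Williams,
\emph{Symplectic semifield planes and $\Z_4$-linear codes},
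Trans. Amer. Math. Soc. \textbf{356} (2004), 895--938.

\bibitem{KLT}
L.~K\"olsch, A.~Levinshteyn and M.~Tenn,
\emph{The autotopism group of a family of commutative semifields},
arXiv:2504.17057 (2025).

\bibitem{Menichetti}
G.~Menichetti,
\emph{$n$-dimensional algebras over a field with a cyclic extension of degree
$n$}, Geom. Dedicata \textbf{63} (1996), 69--94.

\bibitem{NZ}
G.~P. Nagy and Y.~Zhou,
\emph{Semifields in prime dimensions and counterexamples to Kaplansky's
conjecture}, arXiv:2609.32651 (2026).

\bibitem{ZP}
Y.~Zhou and A.~Pott,
\emph{A new family of semifields with 2 parameters},
Adv. Math. \textbf{234} (2013), 43--60.

\end{thebibliography}

\end{document}
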